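\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathfrak{B}}

\begin{document}

\title{The Decomposition of Loewner Chains via the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C35; Secondary 30C80.}
\keywords{Loewner chains, subordination, transition families, Schwarz lemma}

\begin{abstract}
We give a short proof of Yanagihara's decomposition $f_t=F\circ g_t$ of a
Loewner chain whose members need not be univalent. It rests on one
inequality for the reciprocal of a self-map of the disc, which follows from
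the Schwarz lemma and survives composition. Bounded and unbounded $f_t'(0)$
are treated together. No normal families, Koebe theorems, differential
equations or uniformization are used.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Write $\D_r=\{z\in\C:|z|<r\}$ for $0<r\le\infty$, so that $\D_\infty=\C$,
and put $\D=\D_1$ and $1/\infty=0$. Let $\mathcal H_0(\D)$ consist of the
analytic functions $f$ on $\D$ with $f(0)=0$ and $f'(0)>0$, and let $\B$
consist of those that map $\D$ into itself. By the Schwarz lemma, each
$\omega\in\B$ satisfies $|\omega(z)|\le|z|$ and $\omega'(0)\le1$, and
$\omega'(0)=1$ only for the identity.

\subsection{Loewner Chains and Their Decomposition}

\begin{definition}
A family $\{f_t\}_{t\in I}\subset\mathcal H_0(\D)$, indexed by an interval
$I\subset[-\infty,\infty]$, is a \emph{Loewner chain} if for all $s\le t$ in
$I$ there is $\omega_{s,t}\in\B$ with $f_s=f_t\circ\omega_{s,t}$. The maps
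$\omega_{s,t}$ form its \emph{transition family}. The chain is
\emph{continuous} if $t\mapsto f_t$ is continuous for locally uniform
convergence.
\end{definition}

Put $a(t)=f_t'(0)$. Since $f_t$ is invertible near $0$, the identity theorem
shows that $\omega_{s,t}$ is unique, and that
\begin{equation}\label{eq:transition}
 \omega_{s,u}=\omega_{t,u}\circ\omega_{s,t},\qquad
 \omega_{s,t}'(0)=\frac{a(s)}{a(t)},\qquad s\le t\le u .
\end{equation}
In particular $a$ is nondecreasing. If the chain is continuous, so is $a$.
We prove the following theorem of Yanagihara \cite[Chapter~1]{Yanagihara}.

\begin{theorem}[Decomposition Theorem]\label{thm:main}
Let $I\subset[-\infty,\infty)$ be an interval with $\beta=\sup I\notin I$.
Let $\{f_t\}_{t\in I}$ be a Loewner chain, and put
$R=\lim_{t\nearrow\beta}a(t)\in(0,\infty]$.
\begin{itemize}
\item[{\rm(i)}] The functions $f_t$ have a locally uniform limit $f_\beta$
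as $t\nearrow\beta$ exactly when $R<\infty$. There is then a unique pair,
consisting of an analytic function $F$ on $\D_R$ with $F(0)=0$, $F'(0)=1$
and a Loewner chain $\{g_t\}_{t\in I\cup\{\beta\}}$, such that
\[
 \bigcup_{t\in I}g_t(\D)=g_\beta(\D)=\D_R,\qquad
 f_t=F\circ g_t\quad(t\in I\cup\{\beta\}).
\]
If $\{f_t\}$ is continuous, all these $g_t$ are univalent.
\item[{\rm(ii)}] If $R=\infty$ and $\{f_t\}$ is continuous, there is a
unique pair, consisting of an entire function $F$ with $F(0)=0$, $F'(0)=1$
and a Loewner chain $\{g_t\}_{t\in I}$ of univalent functions, such that
\[
 \bigcup_{t\in I}g_t(\D)=\C,\qquad f_t=F\circ g_t\quad(t\in I).
\]
\end{itemize}
In either case the transition family of $\{g_t\}_{t\in I}$ is that of
$\{f_t\}_{t\in I}$.
\end{theorem}

\subsection{Background and Method}

Chains without univalence were introduced by Pommerenke. As noted in
\cite{Yanagihara}, his \cite[Satz~5]{Pommerenke1965} gives a representation
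of this kind when $a(t)=e^t$. The proof in \cite[Chapter~2]{Yanagihara}
constructs $g_t$ and $F$ separately in the two cases. It uses the
Landau--Dieudonn\'e lemma, Koebe's growth and one-quarter theorems, the
theorems of Montel and Vitali, and an estimate for inverses of univalent
functions.

Two related constructions are known. Contreras, D\'iaz-Madrigal and Gumenyuk
\cite{CDG} associate a univalent chain, whose range is a disc or the plane,
with each evolution family that is absolutely continuous in time. Arosio,
Bracci, Hamada and Kohr \cite{ABHK} obtain a factorization through an
abstract direct limit. Their construction assumes univalent transition maps,
which may fail in (i), and it needs the uniformization theorem to identify
the direct limit with a disc or the plane.

As in the classical theory \cite[Chapter~6]{Pommerenke1975}, we take
$g_s=\lim_{t\nearrow\beta}a(t)\omega_{s,t}$. The simplification comes from
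inverting both variables:
\begin{center}
\emph{$1/(a(t)\omega_{s,t}(z))$ is a Lipschitz function of $1/a(t)$.}
\end{center}
Since $1/a(t)$ always has a finite limit, $R=\infty$ is no longer a special
case. This one bound gives the existence of $g_s$, the range $\D_R$, the
domain of $F$ and the limit $f_\beta$. Apart from the Schwarz lemma, we need
only first-course facts: Cauchy's estimate and the theorems of Hurwitz,
Rouch\'e and Casorati--Weierstrass.

Several ingredients are borrowed. Formula \eqref{eq:schur} is the first step
of Schur's algorithm \cite{Schur}. Proving univalence by subdividing the time
interval is Pommerenke's idea \cite{Pommerenke1965}, also used in
\cite{Yanagihara}. Reciprocals are a classical device in the parabolic case
of uniformization by exhaustion, and a similar bound in exterior coordinates
appears for the whole-plane Loewner equation \cite[Section~4.3]{Lawler}. The
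uniqueness argument follows \cite{CDG}. The contribution here is to combine
these in the semigroup of Lemma~\ref{lem:semigroup} and to derive the whole
theorem from it.

\section{Transition Families and Loewner Chains}

\subsection{A Semigroup of Self-Maps}

For $0<r<1$ put $C_r=4/(1-r)$. Let $\B_r$ be the set of $\omega\in\B$ that
are injective on $\D_r$ and satisfy
\begin{equation}\label{eq:key}
 \left|\frac{\alpha}{\omega(z)}-\frac1z\right|\le C_r(1-\alpha),
 \qquad 0<|z|<r,\quad\text{where }\alpha=\omega'(0).
\end{equation}

\begin{lemma}\label{lem:semigroup}
The set $\B_r$ is closed under composition, and it contains every
$\omega\in\B$ with $1-\omega'(0)<(1-r)^2/8$.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2\in\B_r$ have derivatives $\alpha_1,\alpha_2$ at $0$.
As $\omega_1$ maps $\D_r\setminus\{0\}$ into itself, $\omega_2\circ\omega_1$
is injective on $\D_r$, and
\[
 \left|\frac{\alpha_1\alpha_2}{\omega_2(\omega_1(z))}-\frac1z\right|
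 \le\alpha_1C_r(1-\alpha_2)+C_r(1-\alpha_1)=C_r(1-\alpha_1\alpha_2).
\]

Now put $\delta=(1-r)/2$, and let $\alpha=\omega'(0)$ satisfy
$1-\alpha<\delta^2/2$. The identity lies in $\B_r$, so we may assume
$\alpha<1$. Then $q(z)=\omega(z)/z$ maps $\D$ into $\D$. The Schwarz lemma,
applied to $\sigma=(q-\alpha)/(1-\alpha q)$, gives
\begin{equation}\label{eq:schur}
 \omega(z)=z\,\frac{\alpha+\sigma(z)}{1+\alpha\sigma(z)},
 \qquad|\sigma(z)|\le|z|.
\end{equation}
Hence
\[
 \omega(z)-z=-(1-\alpha)\frac{z(1-\sigma)}{1+\alpha\sigma},\qquad
 \frac{\alpha}{\omega(z)}-\frac1z
 =-(1-\alpha^2)\frac{\sigma/z}{\alpha+\sigma}.
\]
The first expression has modulus at most $2(1-\alpha)/\delta$ for
$|z|\le r+\delta$. Cauchy's estimate gives
$|\omega'-1|\le2(1-\alpha)/\delta^2<1$ on the convex set $\D_r$, so $\omega$
is injective there. In the second expression,
$|\alpha+\sigma|\ge\alpha-r>\delta$ on $\D_r$, which gives \eqref{eq:key}.
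\end{proof}

In the next three statements $\{f_t\}_{t\in I}$ and $R$ are as in
Theorem~\ref{thm:main}, and we assume that
\begin{equation}\label{eq:hyp}
 R<\infty\quad\text{or}\quad a\text{ is continuous}.
\end{equation}

\begin{corollary}\label{cor:tail}
For each $r\in(0,1)$ there is $\tau\in I$ such that $\omega_{s,t}\in\B_r$
whenever $\tau\le s\le t<\beta$. If $a$ is continuous, every $\tau\in I$
will do, and so all $\omega_{s,t}$ are univalent on $\D$.
\end{corollary}

\begin{proof}
Put $\lambda=1-(1-r)^2/8$. If $R<\infty$, choose $\tau$ with
$a(\tau)>\lambda R$; then $\omega_{s,t}'(0)>\lambda$. If $a$ is continuous,
choose $s=t_0\le\dots\le t_n=t$ with $a(t_{k-1})/a(t_k)>\lambda$ for all
$k$, and compose the maps $\omega_{t_{k-1},t_k}\in\B_r$.
\end{proof}

\subsection{The Limit Chain}

\begin{proposition}\label{prop:limit}
For each $s\in I$ the limit $g_s=\lim_{t\nearrow\beta}a(t)\omega_{s,t}$
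exists locally uniformly on $\D$. The $g_s$ form a Loewner chain with
transition family $\{\omega_{s,t}\}$, with $g_s'(0)=a(s)$ and
$g_s(\D)\subset\D_R$. They are univalent if $a$ is continuous. Moreover,
\begin{equation}\label{eq:asymptotic}
 \frac{z}{g_s(z)}\to\frac1R
 \quad\text{locally uniformly on $\D$ as }s\nearrow\beta .
\end{equation}
\end{proposition}

\begin{proof}
Fix $r$, and take $\tau$ from Corollary~\ref{cor:tail}. For
$\tau\le s\le t$ the function
\[
 h_{s,t}(z)=\frac{z}{a(t)\omega_{s,t}(z)}
\]
is analytic and zero-free on $\D_r$, and $h_{s,t}(0)=1/a(s)$. For $u\ge t$,
apply \eqref{eq:key} to $\omega_{t,u}$ at the point $\omega_{s,t}(z)$, and
multiply by $|z|/a(t)$. By \eqref{eq:transition} this yields
\begin{equation}\label{eq:lipschitz}
 |h_{s,u}-h_{s,t}|\le C_r\left(\frac1{a(t)}-\frac1{a(u)}\right)
 \quad\text{on }\D_r .
\end{equation}
Thus $h_{\tau,t}$ converges uniformly on $\D_r$ as $t\nearrow\beta$. The
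limit equals $1/a(\tau)$ at $0$, so it is zero-free by Hurwitz's theorem.
Hence $a(t)\omega_{\tau,t}=z/h_{\tau,t}$ converges locally uniformly on
$\D_r$, and so does
$a(t)\omega_{s,t}=(a(t)\omega_{\tau,t})\circ\omega_{s,\tau}$ for $s\le\tau$.
Since $r$ is arbitrary and $\tau$ may be increased at will, $g_s$ exists on
$\D$ for every $s\in I$.

Multiplying \eqref{eq:transition} by $a(u)$ and letting $u\nearrow\beta$
gives $g_s=g_t\circ\omega_{s,t}$. Also $g_s(0)=0$ and $g_s'(0)=a(s)$, and
$|g_s(z)|\le R|z|$ if $R<\infty$. If $a$ is continuous, $g_s$ is a
nonconstant limit of univalent functions, hence univalent by Hurwitz's
theorem. Finally, taking $t=s$ and $u\nearrow\beta$ in \eqref{eq:lipschitz}
gives
\[
 \left|\frac z{g_s(z)}-\frac1{a(s)}\right|
 \le C_r\left(\frac1{a(s)}-\frac1R\right),\qquad z\in\D_r,\quad s\ge\tau,
\]
which proves \eqref{eq:asymptotic}.
\end{proof}

\begin{proposition}\label{prop:factor}
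We have $\bigcup_{s\in I}g_s(\D)=\D_R$, and there is an analytic function
$F$ on $\D_R$ with $F(0)=0$, $F'(0)=1$ and $f_s=F\circ g_s$ for all
$s\in I$.
\end{proposition}

\begin{proof}
The two chains have the same transition family, so the germ
$F=f_s\circ g_s^{-1}$ at $0$ does not depend on $s$. It satisfies $F(0)=0$
and $F'(0)=1$.

Let $0<\rho<R$, and choose $r\in(0,1)$ with $r/\rho>1/R$. By
\eqref{eq:asymptotic} there is $s$ with $|z/g_s(z)|<r/\rho$ for $|z|\le r$.
Then the simple zero at $0$ is the only zero of $g_s$ in $\D_r$, and
$|g_s|>\rho$ on $|z|=r$. By Rouch\'e's theorem, for each $w\in\D_\rho$ the
function $g_s-w$ has exactly one zero $\psi(w)$ in $\D_r$. This zero is
simple, so $\psi$ is analytic, and $\psi(0)=0$. Therefore
$\D_\rho\subset g_s(\D)$, and $f_s\circ\psi$ extends $F$ to $\D_\rho$.

Since $\rho<R$ is arbitrary, the sets $g_s(\D)$ cover $\D_R$ and the Taylor
series of $F$ converges on $\D_R$. For every $s$, the equation
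$f_s=F\circ g_s$ holds near $0$, hence on $\D$.
\end{proof}

\subsection{Proof of the Decomposition Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: existence.}
Condition \eqref{eq:hyp} holds if $R<\infty$ or if the chain is continuous.
So Propositions~\ref{prop:limit} and~\ref{prop:factor} give all the
existence, univalence and transition statements for $t\in I$.

If $f_\beta$ exists, then $R=f_\beta'(0)<\infty$. Conversely, let
$R<\infty$ and put $g_\beta(z)=Rz$, a univalent map onto $\D_R$. By
\eqref{eq:asymptotic}, $g_t\to g_\beta$ locally uniformly, so
$f_t=F\circ g_t$ tends locally uniformly to $f_\beta:=F\circ g_\beta$. Since
$g_t=g_\beta\circ(g_t/R)$ and $g_t/R\in\B$, the family
$\{g_t\}_{t\in I\cup\{\beta\}}$ is a Loewner chain.

\smallskip\noindent\textbf{Step 2: uniqueness.}
Let $(\tilde F,\{\tilde g_t\})$ be another pair as in (i) or (ii). Near $0$
we have $\tilde g_t=\tilde F^{-1}\circ f_t$, so $\tilde g_t'(0)=a(t)$ and
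$\{\tilde g_t\}_{t\in I}$ has transition family $\{\omega_{s,t}\}$. The
functions $g_t$ were built from these data alone. Hence
Proposition~\ref{prop:factor}, applied to $\{\tilde g_t\}_{t\in I}$, gives
\[
 \tilde g_t=H\circ g_t\quad(t\in I),\qquad H(0)=0,\quad H'(0)=1,
\]
with $H$ analytic on $\D_R$.

In case (i), $H(\D_R)=\bigcup_{t\in I}\tilde g_t(\D)=\D_R$, so $H$ is the
identity by the Schwarz lemma. In case (ii), $H$ is injective on each of the
increasing sets $g_t(\D)$, hence on $\C$. An injective entire function is a
polynomial by the Casorati--Weierstrass theorem, and so has degree one. Thus
$H$ is again the identity.

It follows that $\tilde g_t=g_t$ for $t\in I$, and then $\tilde F=F$ on
$\bigcup_{t\in I}g_t(\D)=\D_R$. In case (i) we also have
$\tilde g_\beta=F^{-1}\circ f_\beta=g_\beta$ near $0$, hence on $\D$.
\end{proof}

\end{document}
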